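# A partition-of-unity proof that finite-dimensional regular variation implies regular variation in sequence space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segers, Zhao and Meinguet proved that a time series in a star-shaped metric space is regularly varying as a random sequence if and only if all its finite stretches are regularly varying. We give a one-page proof of the full theorem, including the existence of the limit measure. The only results quoted are the Daniell–Kolmogorov and portmanteau theorems for probability measures. The same proof works when the origin is replaced by an arbitrary nonempty closed set of sequences.

## 1. The theorem

Let $(S,d)$ be a complete separable metric space with an origin $0$ and a scalar multiplication $[0,\infty)\times S\to S$ in the sense of [SZM, Definition 2.1]. We use the multiplication only to form the random elements $u^{-1}X_t$.

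Put $E=S^{\mathbb Z}$ and $E_m=S^{\{-m,\dots,m\}}$, and let $Q_m:E\to E_m$ be the projection. The product topologies are given by the metrics

$$
d_\infty(x,y)=\sum_{t\in\mathbb Z}2^{-|t|}\frac{d(x_t,y_t)}{1+d(x_t,y_t)},
\qquad
d_m(x,y)=\sum_{|t|\le m}2^{-|t|}\frac{d(x_t,y_t)}{1+d(x_t,y_t)}.
$$

In each space, $\mathbf 0$ is the point with all coordinates equal to $0$. We write $\nu(f)=\int f\,d\nu$, and $h\nu$ for the measure with density $h$ with respect to $\nu$.

Let $F$ be $E$ or $E_m$. Following Hult and Lindskog [HL]:

- $\mathcal C_0(F)$ is the set of bounded continuous real functions that vanish on a neighbourhood of $\mathbf 0$.
- $M_0(F)$ is the set of Borel measures on $F\setminus\{\mathbf 0\}$ that are finite outside every neighbourhood of $\mathbf 0$.
- $\nu_u\to\mu$ in $M_0(F)$ means that $\nu_u(f)\to\mu(f)$ for all $f\in\mathcal C_0(F)$. It suffices to test $f\ge0$, and mass at $\mathbf 0$ is ignored.

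All limits in $u$ are taken as $u\to\infty$.

**Theorem 1** ([SZM, Theorem 4.1]). *Let $X=(X_t)_{t\in\mathbb Z}$ be a stochastic process in $S$. Let $V$ be a positive function, regularly varying at infinity with index $-\alpha<0$, and put*

$$
\nu_u=\frac{1}{V(u)}\Pr[u^{-1}X\in\cdot\,].
$$

*The following are equivalent.*

**(a)** *There is $\mu\in M_0(E)$ with $\mu\{x:x_0\ne0\}>0$ such that $\nu_u\to\mu$ in $M_0(E)$.*

**(b)** *For each $m\ge0$ there is a nonzero $\mu^{(m)}\in M_0(E_m)$ such that $\nu_u\circ Q_m^{-1}\to\mu^{(m)}$ in $M_0(E_m)$.*

*If $X$ is strictly stationary, the condition $\mu\{x:x_0\neq0\}>0$ in (a) is equivalent to $\mu\ne0$.*

## 2. Previous work and what is new

The hard direction is (b) ⇒ (a), where $\mu$ has to be constructed. Kolmogorov's theorem does not apply to the measures $\mu^{(m)}$. They are infinite, they live on punctured spaces, and projecting $\mu^{(m+1)}$ may send infinite mass to the deleted origin of $E_m$.

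### Known results

Samorodnitsky and Owada [SO] introduced the limit measure, called the tail measure, and treated real-valued processes. Rosiński [R] proves the analogous extension theorem for Lévy measures on $\mathbb R^T$, where the same obstacle arises.

Lindskog, Resnick and Roy [LRR, Section 4] show that convergence on $\mathbb R_+^\infty$ can be checked on finite-dimensional projections. They also allow certain closed sets in place of the origin. Their criterion takes the limit measure on the sequence space as given.

Segers, Zhao and Meinguet [SZM] proved Theorem 1 as stated, with neither stationarity nor a norm-like function. Their proof has six steps:

1. Use homogeneity of the $\mu^{(m)}$ to show that certain boxes around the origin have null boundaries.
2. Restrict the $\mu^{(m)}$ to the complement of each box, and apply Kolmogorov's theorem.
3. Show by a $\pi$-system argument that the extensions agree on overlaps.
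4. Glue the extensions and identify the marginals of the result.
5. Prove a new criterion for $M_0$-convergence by inclusion–exclusion.
6. Verify that criterion for cylinder continuity sets, using the Lindelöf property and the $M_0$ portmanteau theorem.

Tail measures are developed further in [DHS, BHS, H], using homogeneous norm-like functions. The monograph [BMM] builds a general topological theory that includes approximation results and sequence spaces. I know its treatment of sequence spaces only from its preface, so the comparison below does not cover that treatment.

### What is new

The contribution is the proof. We split the measures $\nu_u$, before passing to the limit, by a **partition of unity whose members are continuous and depend on finitely many coordinates**. Each piece is a finite measure and converges weakly. The measure $\mu$ is the sum of these limits.

This removes five of the six steps above.

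- The cutoffs are continuous, so there are no boundaries to check (step 1).
- A sum of measures is always a measure, so no compatibility is needed (steps 3 and 4).
- Each test function meets only finitely many pieces, so convergence is termwise convergence of a finite sum (steps 5 and 6).

A second natural route is to combine an extension theorem for infinite measures, as in [SO, R], with the criterion of [LRR], after adapting both to metric spaces. Our proof needs no such extension theorem, and it needs the truncation argument of [LRR] only for finite measures. It is the simplest proof of Theorem 1 that I know. It also yields Theorem 2 below, which extends both Theorem 1 and the criterion of [LRR].

The individual devices are standard. Continuous cutoffs are commonly used to pass between vague and weak convergence [K, Chapter 4], and partitions of unity are the classical way to patch Radon measures. The lemma below is also classical (compare [B, Example 2.4]), and we include its proof.

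## 3. Proof of Theorem 1

Finite measures converge *weakly* if the integrals of all bounded continuous functions converge. We quote two textbook facts, both also used in [SZM].

**(K) Daniell–Kolmogorov** [P, Chapter 4, Theorem 53]. If $\kappa_m$ is a finite Borel measure on $E_m$ for each $m\ge0$, and each $\kappa_m$ is the marginal of $\kappa_{m+1}$, then some finite Borel measure on $E$ has all the $\kappa_m$ as marginals.

**(P) Portmanteau** [B, Theorem 2.1]. If $\sigma_u$ and $\sigma$ are finite Borel measures on a metric space, and $\sigma_u(f)\to\sigma(f)$ for all bounded uniformly continuous $f$, then $\sigma_u\to\sigma$ weakly.

Both are usually stated for probability measures. The versions above follow by dividing by the total mass, the case of zero mass being trivial.

**Lemma.** *Let $\sigma_u$ be finite Borel measures on $E$. If $\sigma_u\circ Q_m^{-1}$ converges weakly to a finite measure for every $m$, then so does $\sigma_u$.*

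*Proof.* Projections are continuous, so the limits of the marginals are consistent. By (K), they are the marginals of a finite measure $\sigma$. Thus $\sigma_u(f)\to\sigma(f)$ for every bounded continuous $f$ depending on finitely many coordinates, including $f=1$.

Let $f$ be bounded and uniformly continuous, and put

$$
f_m(x)=f(\dots,0,x_{-m},\dots,x_m,0,\dots).
$$

This truncation moves each point by at most $2^{1-m}$, so $\|f-f_m\|_\infty\to0$. Hence

$$
\limsup_u|\sigma_u(f)-\sigma(f)|\le 2\sigma(E)\,\|f-f_m\|_\infty\xrightarrow[m\to\infty]{}0,
$$

and (P) applies. ∎

We first prove that the convergence assertions in (a) and (b) are equivalent, and then treat the nonvanishing conditions.

### From (b) to (a)

**Step 1: a partition of unity.** Let $\varphi(s)=\min\{1,(s-1)_+\}$. This function is continuous and nondecreasing, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. Put $g_0=0$ and, for $k\ge1$,

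$$
g_k(x)=\varphi\Big(k\max_{|t|\le k}d(x_t,0)\Big),\qquad h_k=g_k-g_{k-1}.
$$

Then $g_k\in\mathcal C_0(E)$ and $0=g_0\le g_1\le\dots\le1$. Moreover $g_k=1$ outside

$$
U_k=\Big\{x:\max_{|t|\le k}d(x_t,0)<2/k\Big\},
$$

and the sets $U_k$ form a neighbourhood base at $\mathbf 0$. Consequently:

1. We have $0\le h_k\le g_k$. For $m\ge k$, the function $h_k$ depends only on $Q_mx$ and, viewed on $E_m$, belongs to $\mathcal C_0(E_m)$.
2. Outside $U_K$, we have $h_1+\dots+h_K=1$ and $h_k=0$ for all $k>K$.

**Step 2: each piece converges.** Fix $k$ and let $m\ge k$. If $f$ is bounded and continuous on $E_m$, then $fh_k\in\mathcal C_0(E_m)$ by property 1. So (b) gives

$$
(h_k\nu_u)(f\circ Q_m)=(\nu_u\circ Q_m^{-1})(fh_k)\longrightarrow\mu^{(m)}(fh_k).
$$

Thus the marginal of $h_k\nu_u$ on $E_m$ converges weakly to the finite measure $h_k\mu^{(m)}$. The marginals with $m<k$ then converge by projection. By the Lemma, $h_k\nu_u$ converges weakly to a finite measure $\lambda_k$ on $E$.

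**Step 3: add the pieces.** Define

$$
\mu=\sum_{k\ge1}\lambda_k\quad\text{on }E\setminus\{\mathbf 0\}.
$$

Let $0\le f\in\mathcal C_0(E)$, and choose $K$ such that $f$ vanishes on $U_K$. By property 2, $f=\sum_{k\le K}fh_k$. For $k>K$ we have $fh_k=0$, and hence $\lambda_k(f)=\lim_u\nu_u(fh_k)=0$. Therefore

$$
\nu_u(f)=\sum_{k\le K}\nu_u(fh_k)\longrightarrow\sum_{k\le K}\lambda_k(f)=\mu(f)<\infty .
$$

Taking $f=g_j$ gives $\mu(E\setminus U_j)\le\mu(g_j)<\infty$ for every $j\ge1$. So $\mu\in M_0(E)$, and $\nu_u\to\mu$ in $M_0(E)$.

### From (a) to (b)

The preimage under $Q_m$ of a neighbourhood of $\mathbf 0$ is a neighbourhood of $\mathbf 0$. So the restriction $\mu^{(m)}$ of $\mu\circ Q_m^{-1}$ to $E_m\setminus\{\mathbf 0\}$ belongs to $M_0(E_m)$. For the same reason, $f\in\mathcal C_0(E_m)$ implies $f\circ Q_m\in\mathcal C_0(E)$. Hence $\nu_u(f\circ Q_m)\to\mu^{(m)}(f)$.

### Nonvanishing and stationarity

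Suppose that the equivalent convergence assertions hold. The functions $x\mapsto\varphi(j\,d(x_t,0))$ belong to $\mathcal C_0(E)$ and increase to the indicator of $\{x_t\ne0\}$ as $j\to\infty$. By monotone convergence,

$$
\mu\{x_t\neq0\}=\lim_{j\to\infty}\lim_{u\to\infty}\frac{\mathrm E\,\varphi\big(j\,d(u^{-1}X_t,0)\big)}{V(u)}. \tag{1}
$$

The same formula holds for $\mu^{(m)}$ when $|t|\le m$. Thus $\mu^{(m)}\{x_0\ne0\}=\mu\{x_0\ne0\}$ for every $m$. For $m=0$, this number is the total mass of $\mu^{(0)}$. So $\mu\{x_0\ne0\}>0$ if and only if every $\mu^{(m)}$ is nonzero.

If $X$ is stationary, the right side of (1) does not depend on $t$. The countably many sets $\{x_t\ne0\}$ cover $E\setminus\{\mathbf 0\}$. Hence $\mu\ne0$ if and only if $\mu\{x_0\ne0\}>0$. This completes the proof of Theorem 1. ∎

## 4. Removing an arbitrary closed set

This section is not needed for Theorem 1. The convergence argument used neither homogeneity nor the special form of $\nu_u$. It therefore extends to the setting of hidden regular variation, where a larger set than the origin is removed.

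Let $D$ be a nonempty closed subset of a metric space $F$, and put $D^r=\{x:\operatorname{dist}(x,D)<r\}$. As in [LRR], let $\mathbb M(F\setminus D)$ be the set of Borel measures on $F\setminus D$ that are finite outside $D^r$ for every $r>0$. The *test functions* are the bounded continuous functions that vanish on some $D^r$. Convergence in $\mathbb M(F\setminus D)$ means convergence of the integrals of all test functions.

**Theorem 2.** *Let $S$ be a complete separable metric space, let $C\subset E$ be nonempty and closed, and let $C_m$ be the closure of $Q_m(C)$. A family $\nu_u\in\mathbb M(E\setminus C)$ converges in $\mathbb M(E\setminus C)$ if and only if, for every $m$, the restriction of $\nu_u\circ Q_m^{-1}$ to $E_m\setminus C_m$ converges in $\mathbb M(E_m\setminus C_m)$.*

The condition is vacuous for those $m$ with $C_m=E_m$.

*Proof.* Put

$$
\delta(x)=\inf_{c\in C}d_\infty(x,c),\qquad
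\delta_m(x)=\inf_{c\in C}d_m(Q_mx,Q_mc)=\operatorname{dist}(Q_mx,C_m).
$$

The definitions of the metrics give

$$
\delta_m\le\delta_{m+1}\le\delta\le\delta_m+2^{1-m}. \tag{2}
$$

Since $\delta_m\le\delta$, measures in $\mathbb M(E\setminus C)$ project to measures in $\mathbb M(E_m\setminus C_m)$, and test functions on $E_m$ pull back to test functions on $E$. This proves necessity.

For sufficiency, put $g_0=0$ and, for $k\ge1$,

$$
g_k=\varphi(k\delta_k),\qquad h_k=g_k-g_{k-1},\qquad U_k=\{\delta_k<2/k\}.
$$

By (2), the $g_k$ increase with $k$, and $g_k$ and $h_k$ are test functions on $E$ and on each $E_m$ with $m\ge k$. In particular, the measures $h_k\nu_u$ are finite. Also $g_k=1$ outside $U_k$. By (2) again, $U_k\subset\{\delta<2/k+2^{1-k}\}$, so every $C^r$ contains some $U_k$.

These are the only properties of the cutoffs used in Steps 2 and 3, and any point of $S$ can serve as $0$ in the Lemma. Those steps therefore give weak limits $\lambda_k$ of $h_k\nu_u$. They also show that $\sum_k\lambda_k$, restricted to $E\setminus C$, belongs to $\mathbb M(E\setminus C)$ and is the limit of $\nu_u$. ∎

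The criterion in [LRR, Section 4] concerns $\mathbb R_+^\infty$ and a given limit measure. It also assumes that truncating an element of $C$ and padding it with zeros gives an element of $C$. Theorem 2 needs none of these restrictions. For example, it applies to the cone of constant sequences, which fails the padding condition.

## References

**[B]** P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

**[BHS]** M. Bladt, E. Hashorva and G. Shevchenko, Tail measures and regular variation, *Electron. J. Probab.* 27 (2022). arXiv:2103.04396.

**[BMM]** B. Basrak, N. Milinčević and I. Molchanov, *Foundations of regular variation on topological spaces*, arXiv:2503.00921.

**[DHS]** C. Dombry, E. Hashorva and P. Soulier, Tail measure and spectral tail process of regularly varying time series, *Ann. Appl. Probab.* 28 (2018), 3884–3921.

**[H]** E. Hashorva, Multiradial regular variation, arXiv:2609.23821.

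**[HL]** H. Hult and F. Lindskog, Regular variation for measures on metric spaces, *Publ. Inst. Math.* 80(94) (2006), 121–140.

**[K]** O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

**[LRR]** F. Lindskog, S. I. Resnick and J. Roy, Regularly varying measures on metric spaces: hidden regular variation and hidden jumps, *Probab. Surv.* 11 (2014), 270–314.

**[P]** D. Pollard, *A User's Guide to Measure Theoretic Probability*, Cambridge University Press, 2002.

**[R]** J. Rosiński, Representations and isomorphism identities for infinitely divisible processes, *Ann. Probab.* 46 (2018). arXiv:1607.07862.

**[SO]** G. Samorodnitsky and T. Owada, Tail measures of stochastic processes or random fields with regularly varying tails, technical report, Cornell University, 2012.

**[SZM]** J. Segers, Y. Zhao and T. Meinguet, Polar decomposition of regularly varying time series in star-shaped metric spaces, *Extremes* 20 (2017). arXiv:1604.00241.
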